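\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RH}{\mathsf{RH}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\SL}{\mathrm{SL}}

\title[The Gorenstein property with level structure]{Failure of the Gorenstein property for moduli spaces of curves with level structure}
\author{Claude}
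\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Poincar\'e duality for the tautological rings of moduli spaces of stable curves with level structure. For full level $N\geq 6$, and for curves with a torsion line bundle of order $\ell=11$ or $\ell\geq 13$, we show that the tautological cohomology ring is Gorenstein if and only if the genus is $1$. For the remaining levels, duality fails when $g\geq 2$ and $2g+n\geq 2w$, where $w$ is the smallest weight of a cusp form of that level. Consequently, only finitely many moduli spaces of abelian covers of curves of genus at least $2$ have a Gorenstein tautological ring. The degenerate classes are obtained by multiplying a bielliptic cycle with Mumford's relation in genus $2$.
\end{abstract}

\maketitle

\section{Introduction}
For a finite group $G$, let $\Mb^G_{g,n}$ be the moduli stack of connected admissible $G$-covers of stable $n$-pointed curves of genus $g$, unramified over the markings \cite{ACV}. It is a smooth proper Deligne--Mumford stack, and it is a finite cover of $\Mb_{g,n}$ branched along the boundary. Two cases are classical. For $G=\zz/\ell$ we obtain the connected stack $\Rb^{\ell}_{g,n}$ of curves with a line bundle of order $\ell$, which is the moduli space of Prym curves when $\ell=2$. For $G=(\zz/N)^{2g}$, each connected component is the moduli space $\Mb_{g,n}[N]$ of curves with full level $N$ structure.

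Let $X$ be a connected component of $\Mb^G_{g,n}$. The tautological ring $\R^*(X)$ is the subring of the rational Chow ring spanned by the components of the boundary strata of $X$, decorated with $\kappa$ and $\psi$ classes (see Section \ref{sec:reduction}). We write $\RH^*(X)$ for its image in cohomology. We call $\R^*(X)$ Gorenstein if the pairing
\[
\R^i(X)\times \R^{3g-3+n-i}(X)\rightarrow \qq,\qquad (\alpha,\beta)\mapsto \int_X\alpha\cdot\beta
\]
is perfect for every $i$, and we use the same terminology for $\RH^*(X)$.

When $G$ is trivial, the question of whether these rings are Gorenstein goes back to Hain--Looijenga \cite{HainLooijenga} and Faber--Pandharipande \cite{FP}. The answer is yes in genus $0$ and $1$ \cite{Keel,Petersengenusone}. It is no for $\Mb_{2,20}$ by work of Petersen--Tommasi and Petersen \cite{PetersenTommasi,Petersen}, and more generally for $g\geq2$ and $2g+n\geq 24$ by work of Canning \cite{Canning}. The parallel statements for compact type and smooth curves are also false \cite{Petersen,CLS,Pixton}. To our knowledge, the question has not been treated for nontrivial $G$. The classes of \cite{Canning} can be pulled back to any cover, but this leaves infinitely many spaces undecided in each genus $2\leq g\leq 11$. Our main result decides the question for all $g$ and $n$, apart from finitely many levels.

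\begin{thm}\label{thm:main}
Let $X=\Rb^\ell_{g,n}$ with $\ell=11$ or $\ell\geq 13$, or let $X=\Mb_{g,n}[N]$ with $N\geq 6$. If $g\geq 2$, then both $\R^*(X)$ and $\RH^*(X)$ fail to be Gorenstein, for every $n\geq0$. If $g=1$, then $\RH^*(X)$ is Gorenstein.
\end{thm}
\noindent These spaces are empty in genus $0$. The genus $1$ statement holds at every level and is a direct extension of Petersen's argument \cite{Petersengenusone}, so the content of the theorem lies in genus $g\geq 2$.

The levels in Theorem \ref{thm:main} are those for which the modular curves $X_1(\ell)$ and $X(N)$ have positive genus. In general, our bound is governed by cusp forms. For $A=\zz/\ell\times\zz/\ell'$ with $\ell'\mid\ell$, set
\[
\Pi_A=\Gamma_1(\ell)\cap\Gamma(\ell')\subset \SL_2(\zz),\qquad w(A)=\min\{w\geq 2: S_w(\Pi_A)\neq 0\}.
\]
Table \ref{weights} lists the values we need. They follow from the usual dimension formulas \cite[Chapter 3]{DS}.

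\begin{thm}\label{thm:general}
Suppose that $g\geq 2$.
\begin{enumerate}
\item Let $G$ be a finite group with a cyclic quotient of order $\ell$, and let $X$ be a component of $\Mb^G_{g,n}$. If $2g+n\geq 2w(\zz/\ell)$, then $\R^*(X)$ and $\RH^*(X)$ are not Gorenstein.
\item The same conclusion holds for $X=\Mb_{g,n}[N]$ if $2g+n\geq 2w((\zz/N)^2)$.
\end{enumerate}
\end{thm}

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\ell$ & $1$ & $2$ & $3$ & $4$ & $5,6$ & $7,8,9,10,12$ & $11$ or $\geq 13$\\
\hline
$w(\zz/\ell)$ & $12$ & $8$ & $6$ & $5$ & $4$ & $3$ & $2$\\
\hline
\end{tabular}

\vspace{.1in}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $2$ & $3$ & $4,5$ & $\geq 6$\\
\hline
$w((\zz/N)^2)$ & $6$ & $4$ & $3$ & $2$\\
\hline
\end{tabular}
\vspace{.1in}
\caption{The Gorenstein property fails for $g\geq 2$ and $2g+n\geq 2w$.}
\label{weights}
\end{table}

\begin{cor}\label{cor:finite}
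There are only finitely many triples $(G,g,n)$ with $G$ abelian and $g\geq 2$ such that some component of $\Mb^G_{g,n}$ has a Gorenstein tautological ring.
\end{cor}

For Prym curves, the range in Theorem \ref{thm:general} is $2g+n\geq 16$. In this range, and for even $n$, Carasca and Redigolo \cite{CR} found non-tautological algebraic classes using the bielliptic locus that appears below. The existence of a non-tautological class does not by itself contradict the Gorenstein property. What is needed is a nonzero \emph{tautological} class orthogonal to the whole tautological ring.

We construct such a class as follows. Let $A$ be as above and let $w=w(A)$. Section \ref{sec:reduction} reduces the problem to $\Mb^A_{g,n}$ with $2g+n=2w$. In genus $2$, we multiply a bielliptic cycle $[\Bb]$ by Mumford's relation and obtain
\begin{equation}\label{eq:intro}
2\delta_1\cdot[\Bb]=(10\lambda-\delta_0)\cdot[\Bb].
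\end{equation}
The right side is supported on curves with a nonseparating node, where all algebraic classes are tautological by the results of Section \ref{sec:strata}. The left side is the sum of a tautological class and a class $\alpha$ built from cusp forms of weight $w$ on the two elliptic components. Hence $\alpha$ is tautological, while its Hodge-theoretic description makes it orthogonal to all tautological classes. To reach higher genus we use Canning's method \cite{Canning}: we glue pairs of markings, and we prove that the resulting class is nonzero by intersecting it with the bielliptic cycle of that genus. The intersection is computed in Section \ref{sec:bielliptic}, and the proofs are completed in Section \ref{sec:proof}.

\begin{rem}
The proofs in \cite{PetersenTommasi,Petersen,Canning} rest on the cohomology of local systems on $\mathcal A_2$. Equation \eqref{eq:intro} replaces this input, which is why all levels can be handled at once. Taking $A$ trivial in Sections \ref{sec:strata}--\ref{sec:proof} gives a proof that $\RH^*(\Mb_{2,20})$ is not Gorenstein whose only cohomological input comes from genus at most $1$.
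\end{rem}

\begin{rem}
The spaces $\Rb^{11}_2$ and $\Mb_2[6]$ are threefolds, whereas $\Mb_{2,20}$ has dimension $23$. No example of smaller dimension exists in cohomology. Indeed, the tautological ring contains an ample class, so on a surface its pairing is perfect by the Hodge index theorem.
\end{rem}

We do not determine whether the bounds in Theorem \ref{thm:general} are optimal for the finitely many levels with $w>2$. For trivial $G$, optimality is a conjecture of Canning \cite{Canning}.

Throughout, we work over $\cc$. Chow and cohomology groups have rational coefficients, except when we speak of Hodge types.

\section{Reduction to the case $2g+n=2w$}\label{sec:reduction}
\subsection{Strata and tautological classes}
Let $\Mb_{g,n}(BG)$ be the stack of all admissible $G$-covers unramified over the markings, connected or not. It contains $\Mb^G_{g,n}$ as an open and closed substack. We use the following facts from \cite{ACV}. The stack $\Mb_{g,n}(BG)$ is smooth and proper, with projective coarse space. The map $p$ to $\Mb_{g,n}$ is flat, proper and quasi-finite. On deformation spaces, $p$ is given by $t_e=s_e^{r_e}$ in the smoothing parameter of each node $e$ and by the identity in the other coordinates. Here $r_e$ is the order of the monodromy of the cover around the vanishing cycle. We call the node \emph{untwisted} if $r_e=1$. If $G$ is abelian, separating nodes are untwisted, because their vanishing cycles are null-homologous.

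Let $X$ be a union of components of $\Mb_{g,n}(BG)$. For a stable graph $\Gamma$, set
\[
X_\Gamma=(X\times_{\Mb_{g,n}}\Mb_\Gamma)_{\mathrm{red}}.
\]
This stack is smooth by the local description of $p$. A \emph{stratum} is a connected component $Z$ of some $X_\Gamma$. It is a \emph{boundary stratum} if $\Gamma$ has an edge. We write $\xi_Z:Z\to X$ for the natural map and $Z^\circ$ for the part of $Z$ over $\M_\Gamma$. By definition, $\R^*(X)$ is the span of the classes $\xi_{Z*}p^*\theta$, where $Z$ is a stratum and $\theta$ is a monomial in the $\kappa$ and $\psi$ classes of $\Mb_\Gamma$. We define $\R^*(Z)$ in the same way, using the strata that map to $Z$.

Let $Z$ and $Z'$ be strata with graphs $\Gamma$ and $\Gamma'$. Locally both are coordinate subspaces of $X$. So, as in \cite[Appendix A]{GP}, the components $V$ of $Z\times_XZ'$ are strata whose graphs are generic $(\Gamma,\Gamma')$-graphs, and
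\begin{equation}\label{eq:excess}
\xi_{Z'}^*\xi_{Z*}\gamma=\sum_V (V\to Z')_*\Big(\gamma|_V\cdot\prod_{e=(h,h')}\frac{-\psi_h-\psi_{h'}}{r_e}\Big)
\end{equation}
for every class $\gamma$ on $Z$. The product runs over the edges of $V$ that come from both $\Gamma$ and $\Gamma'$. In particular, $\R^*(X)$ is a ring, and $\xi_Z^*$ and $\xi_{Z*}$ preserve tautological classes.

The \emph{Gorenstein kernel} $\K(X)\subset\RH^*(X)$ consists of the tautological classes that are orthogonal to $\RH^*(X)$. It is the direct sum of the kernels of the components of $X$. If $X$ is connected and $\K(X)\neq0$, then $\RH^*(X)$ is not Gorenstein. Neither is $\R^*(X)$, since a tautological lift of a nonzero element of $\K(X)$ is nonzero and pairs to zero with $\R^*(X)$. We therefore work in cohomology from now on.

\subsection{Changing $G$, $n$ and $g$}
The next two lemmas adapt the reduction steps of \cite[Section 2]{Canning}.

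\begin{lem}\label{lem:ascent}
Let $f:X\to X'$ be one of the following:
\begin{enumerate}
\item the map from a component of $\Mb^G_{g,n}$ to a component of $\Mb^{G'}_{g,n}$ induced by a surjection $G\to G'$;
\item the forgetful map $\pi:\Mb^G_{g,n+1}\to\Mb^G_{g,n}$.
\end{enumerate}
Then $f^*$ maps $\K(X')$ injectively into $\K(X)$.
\end{lem}
\begin{proof}
We first check that $f^*$ and $f_*$ preserve tautological classes. In case (1), $f$ is flat, proper and quasi-finite, and it commutes with the maps to $\Mb_{g,n}$. The image of a stratum is a stratum with the same graph, and the preimage of a stratum is a union of such strata with multiplicities. The decorations are pulled back from $\Mb_\Gamma$, so the claim follows.

In case (2), $\pi$ is the universal twisted curve \cite[Section 8.1]{AGV}. Up to stack structure at the nodes, it is the base change of $\Mb_{g,n+1}\to\Mb_{g,n}$. If $\Gamma^+$ stabilizes to $\Gamma$, then $\Mb_{\Gamma^+}\to\Mb_\Gamma$ has connected fibers. Hence the components of $X_{\Gamma^+}$ are the preimages of the components of $X'_\Gamma$. The claim follows by base change from the usual forgetful formulas on $\Mb_\Gamma$.

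In both cases $f$ is surjective and the coarse spaces are projective, so $f^*$ is injective. For $\alpha\in\K(X')$ and $\beta\in\RH^*(X)$, we have $\int f^*\alpha\cdot\beta=\int\alpha\cdot f_*\beta=0$.
\end{proof}

\begin{lem}\label{lem:genus}
Let $A$ be a nontrivial abelian group and let $g\geq2$. Suppose that $\K(\Mb^A_g)$ contains a nonzero class $\alpha$ whose pullback to every boundary stratum is zero. Then $\K(\Mb^A_{g+h})\neq0$ for all $h\geq1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:ascent}, $\gamma=\pi^*\alpha$ is a nonzero element of $\K(\Mb^A_{g,1})$. Each boundary stratum of $\Mb^A_{g,1}$ maps to a boundary stratum of $\Mb^A_g$, so $\gamma$ also vanishes on all boundary strata. Attaching a curve of genus $h$ over which the cover is trivial defines
\[
\xi:D=\Mb^A_{g,1}\times\Mb_{h,1}\rightarrow\Mb^A_{g+h}.
\]
The stack $D$ is a union of strata, so $\xi_*(\gamma\otimes1)$ is tautological. Tautological classes pull back to $\RH^*(\Mb^A_{g,1})\otimes\RH^*(\Mb_{h,1})$. By the projection formula, $\xi_*(\gamma\otimes 1)$ lies in the Gorenstein kernel.

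To see that it is nonzero, we apply \eqref{eq:excess}. A point of the fiber product of $\xi$ with itself is a cover of a curve $C$ together with two tails $C_1,C_2\subset C$ of genus $h$, over each of which the cover is trivial. Suppose $C_1\neq C_2$. By stability, neither tail contains the other. Their union is not $C$, since the cover is connected and $A$ is nontrivial. Thus $C_2$ is a proper subcurve of the genus $g$ curve complementary to $C_1$. The corresponding components of the fiber product map to the boundary of $\Mb^A_{g,1}$ and contribute zero. Only the diagonal remains, and
\[
\xi^*\xi_*(\gamma\otimes1)=-\psi_1\gamma\otimes1-\gamma\otimes\psi_1 .
\]
The two terms lie in different K\"unneth summands, and the second is nonzero.
\end{proof}

In view of these lemmas, our main task is the following statement.

\begin{prop}\label{prop:key}
Let $A=\zz/\ell\times\zz/\ell'$ with $\ell'\mid \ell$. If $g\geq2$ and $2g+n=2w(A)$, then $\K(\Mb^A_{g,n})$ contains a nonzero class whose pullback to every boundary stratum is zero.
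\end{prop}

\section{Cohomology of strata in genus $1$ and $2$}\label{sec:strata}
For a stratum $Z$, mixed Hodge theory \cite{Deligne} provides an exact sequence
\begin{equation}\label{eq:weight}
\bigoplus_{Z'}\HH^{i-2}(Z')(-1)\rightarrow\HH^i(Z)\rightarrow\W_i\HH^i(Z^\circ)\rightarrow0,
\end{equation}
where $Z'$ runs over the strata of codimension one in $Z$. We call $\bigoplus_i\W_i\HH^i$ the \emph{pure cohomology}. The pure cohomology of a smooth stack surjects onto that of any open substack.

Let $\E\to\M_{1,1}$ be the universal elliptic curve, and let $\VV_r$ be the $r$th symmetric power of its relative $\HH^1$. The fiber power $\E^{j-1}$ contains $\M_{1,j}$ as an open substack. Its relative $\HH^i$ is a sum of local systems $\VV_r(-b)$ with $r+2b=i$ and $r\leq j-1$. The system $\VV_{j-1}$ occurs, and only for $i=j-1$. We need two known results.

\begin{thm}[Eichler--Shimura, see {\cite[Section 12]{Zucker}}]\label{thm:ES}
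Let $U\to\M_{1,1}$ be the cover given by a subgroup $\Pi\subset\SL_2(\zz)$ of finite index. Then $\W_{r+1}\HH^1(U,\VV_r)$ has only the Hodge types $(r+1,0)$ and $(0,r+1)$, and its $(r+1,0)$ part is $S_{r+2}(\Pi)$.
\end{thm}

\begin{thm}[Petersen \cite{Petersengenusone}]\label{thm:Petersen}
The even cohomology of $\Mb_{1,j}$ is spanned by classes of strata. In particular, $\W_{2a}\HH^{2a}(\M_{1,j})=0$ for $a>0$.
\end{thm}

\begin{lem}\label{lem:hodge}
Let $G$ be abelian, and let $Z$ be a stratum of $\Mb_{g,n}(BG)$ with graph $\Gamma$. Suppose that $g=1$, or that $g=2$ and $\Gamma$ is not a tree. Then $\HH^{a,a}(Z)$ is spanned by classes of strata for every $a$.
\end{lem}
\begin{proof}
The hypothesis passes to the strata of $Z$. By \eqref{eq:weight} and induction on the dimension, it is enough to show that $\W_{2a}\HH^{2a}(Z^\circ)$ has no part of type $(a,a)$ when $a>0$. We may check this on a finite \'etale cover of $Z^\circ$.

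Let $\Sigma$ be a smooth curve near a point of $\M_\Gamma$. By the local description of $p$, the points of $\Mb_{g,n}(BG)$ over this point are the orbits on $\HH^1(\Sigma,G)$ of the group generated by the Dehn twists about the vanishing cycles. These orbit sets form a finite \'etale cover of $\M_\Gamma$. The stack $Z^\circ$ is a finite gerbe over one of its components, and the gerbe does not affect rational cohomology. Let $\Gamma_0$ be obtained by forgetting all legs (all but one if $g=1$) and stabilizing. The orbit sets do not depend on the markings, so the cover is pulled back from $\M_{\Gamma_0}$. We will use twice that a twist about a separating curve acts trivially on $\HH^1(\Sigma,G)$.

Suppose first that all vertices of $\Gamma$ have genus $0$. Then $\M_{\Gamma_0}$ is a point, unless $\Gamma_0$ is a single vertex with two loops, in which case $\M_{\Gamma_0}=\M_{0,4}$. In the latter case, one of the three points of $\Mb_{0,4}\smallsetminus\M_{0,4}$ corresponds to a separating node. The cover of $\Mb_{0,4}$ is therefore branched over at most two points, and its components are rational. Since $\M_\Gamma$ is open in the product of $\M_{\Gamma_0}$ with an affine space, each component of the cover of $\M_\Gamma$ is open in an affine space. Its pure cohomology vanishes in positive degrees.

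Otherwise $\Gamma$ has exactly one vertex of positive genus, and $\M_\Gamma$ is the product of some $\M_{1,j}$ with an open subset of an affine space. The second factor plays no role, and we drop it. Now $\M_{\Gamma_0}$ is $\M_{1,1}$ or $\M_{1,2}$. In the second case, the monodromy around the zero section $\E\smallsetminus\M_{1,2}$ is a separating twist, so the cover extends to an \'etale cover of $\E$. In both cases, the cover of $\M_{1,j}$ extends to a finite \'etale cover of $\E^{j-1}$. The fundamental group of $\E^{j-1}$ is $\zz^{2j-2}\rtimes\SL_2(\zz)$. So each component of the extended cover is dominated by a composition
\[
f:\E^{j-1}_U\xrightarrow{[d]}\E^{j-1}_U\rightarrow\E^{j-1},
\]
where $U\to\M_{1,1}$ is a connected finite \'etale cover and $[d]$ is multiplication by an integer $d\geq1$.

By the Leray spectral sequence and Theorem \ref{thm:ES}, restriction to a fiber identifies the $(a,a)$ part of $\W_{2a}\HH^{2a}(\E_U^{j-1})$ with the $\SL_2$-invariants in the cohomology of the fiber. The same holds for $\E^{j-1}$, and $[d]^*$ is an isomorphism on the cohomology of a fiber. Thus every pure $(a,a)$ class on $\E_U^{j-1}$ is pulled back along $f$. It follows that every pure $(a,a)$ class on $f^{-1}(\M_{1,j})$ is pulled back from $\W_{2a}\HH^{2a}(\M_{1,j})$. This group is zero by Theorem \ref{thm:Petersen}.
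\end{proof}

From now until the end of the proof of Proposition \ref{prop:key}, we fix $A=\zz/\ell\times\zz/\ell'$ and set
\[
k=w(A)-1\geq 1,\qquad Y_j=\Mb_{1,j}(BA).
\]
Note that $Y_j$ has dimension $j$ and that it includes the disconnected covers.

\begin{lem}\label{lem:genusone}
If $j<k$, all cohomology of $Y_j$ is tautological. For $j=k$, there is an orthogonal decomposition
\[
\HH^*(Y_k)=\RH^*(Y_k)\oplus T,\qquad T\otimes\cc=\HH^{k,0}(Y_k)\oplus\HH^{0,k}(Y_k).
\]
The summand $T$ is nonzero on every component of $Y_k$ that parametrizes connected covers.
\end{lem}
\begin{proof}
By Lemma \ref{lem:hodge}, it remains to find the Hodge types $(a,b)$ with $a\neq b$. By \eqref{eq:weight}, they come from the pure cohomology of the open strata with a vertex of genus $1$. Let $i$ be the valence of that vertex. Then $i\leq j$, with equality only for the trivial graph.

The cover of the genus $1$ component has monodromy in a subgroup $H\subset A$. Up to a gerbe and an open subset of affine space, the open stratum is open in $\E_U^{i-1}$, where $U$ corresponds to the stabilizer in $\SL_2(\zz)$ of a surjection $\zz^2\to H$. This stabilizer is conjugate to $\Pi_H$. The invariant factors of $H$ divide those of $A$, so $\Pi_H\supset\Pi_A$ and $w(H)\geq k+1$.

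By Theorem \ref{thm:ES}, Hodge types with $a\neq b$ arise only from $S_{r+2}(\Pi_H)$ with $r\leq i-1$. For $j\leq k$, this space vanishes unless $i=j=k$ and $r=k-1$. In that case the types are $(k,0)$ and $(0,k)$. The decomposition follows, and it is orthogonal for reasons of Hodge type. Finally, the $(k,0)$ part of pure cohomology is a birational invariant. When $H=A$, it equals $S_{k+1}(\Pi_A)\neq0$.
\end{proof}

Let $Y^{(i)}$ be the components of $Y_k$, and write $T=\bigoplus_iT_i$ accordingly. Let $\tau_i\in T_i\otimes T_i$ be the component in $T\otimes T$ of the class of the diagonal of $Y^{(i)}$. The K\"unneth formula for the diagonal gives
\begin{equation}\label{eq:sign}
\int_{Y_k\times Y_k}\tau_i^2=(-1)^k\dim T_i,\qquad \tau_i\cdot\tau_{i'}=0\quad\text{for } i\neq i'.
\end{equation}

\section{Pulling back the bielliptic cycle}\label{sec:bielliptic}
Let $g\geq2$ and $n=2m$ satisfy $2g+n=2w(A)$, so that $k=g-1+m$. Consider the points $(C,x_1,\dots,x_{2m},f^*P)$ of $\Mb^A_{g,n}$, where
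\begin{itemize}
\item $f:C\to E$ is a double cover of a smooth genus $1$ curve by a smooth genus $g$ curve,
\item $f(x_{2a-1})=f(x_{2a})$ for $1\leq a\leq m$, and
\item $P\to E$ is a connected \'etale $A$-cover.
\end{itemize}
The cover $f^*P$ is connected because $f$ is ramified. Let $\Bb_{g,n}$ be the closure of this locus. It has pure dimension $2g-2+m$, and hence codimension $k$.

For a subset $S\subset\{1,\dots,2m\}$, let $\Theta_S$ be the stable graph with two vertices of genus $1$ joined by $g-1$ numbered edges, with the legs in $S$ on the first vertex and the other legs on the second. Let $Z_S$ be the union of the strata of $\Mb^A_{g,n}$ with graph $\Theta_S$ on which these $g-1$ nodes are untwisted. When $|S|=m$, we have maps
\[
\Mb^A_{g,n}\xleftarrow{\ \xi_S\ }Z_S\xrightarrow{\ \rho_S\ }Y_k\times Y_k .
\]
Here $\rho_S$ restricts the cover to the two vertices. On each vertex we list the half-edges first, in order, and then the legs in increasing order. The map $\rho_S$ is proper and quasi-finite. We say that $S$ is \emph{split} if it contains exactly one element of each pair $\{2a-1,2a\}$.

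Graber--Pandharipande \cite{GP} and van Zelm \cite{vanZelm} observed that the bielliptic locus meets such a stratum in a diagonal. As in \cite{AGNES}, we test against holomorphic forms, which allows us to ignore all other components of the intersection.

\begin{prop}\label{prop:pullback}
Let $|S|=m$. The component of $\rho_{S*}\xi_S^*[\Bb_{g,n}]$ in $T\otimes T$ has the form $\sum_ic_{S,i}\tau_i$ with all $c_{S,i}\geq0$. If $S$ is not split, all $c_{S,i}$ are zero. If $S$ is split and $Y^{(i)}$ parametrizes connected covers, then $c_{S,i}>0$.
\end{prop}
\begin{proof}
The class $\xi_S^*[\Bb_{g,n}]$ is represented by a $k$-dimensional cycle supported on $\xi_S^{-1}(\Bb_{g,n})$. Call an irreducible closed substack $V\subset\xi_S^{-1}(\Bb_{g,n})$ \emph{dominant} if each of its two maps to $Y_k$ dominates a component. A holomorphic $k$-form vanishes on any subvariety of dimension less than $k$. So only dominant substacks contribute to the component in $T\otimes T$.

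Let $V$ be dominant. A general point of $V$ is a cover $Q$ of a curve $C=E_1\cup E_2$, where each of $E_1$ and $E_2$ is a general $k$-pointed smooth curve of genus $1$. This point is the limit of a one-parameter family of smooth bielliptic curves. The moduli stack is separated, so after a base change the bielliptic involution extends to the family. We obtain an involution $\sigma$ of $C$ that exchanges $x_{2a-1}$ and $x_{2a}$ and satisfies
\[
\sigma^*Q\cong Q,\qquad \dim \HH^0(C,\omega_C)^\sigma=1 .
\]
Moreover, $\sigma$ is not the identity on either component. Otherwise the involution would act trivially on the tangent space of the total space at a general point of that component, and would be trivial. We also have the $\sigma$-equivariant residue sequence
\begin{equation}\label{eq:residue}
0\to\HH^0(\omega_{E_1})\oplus\HH^0(\omega_{E_2})\to\HH^0(\omega_C)\to\HH_1(\Theta_S,\cc)\to0 .
\end{equation}

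Suppose that $\sigma$ preserves both components. A general set of $k\geq3$ points on a general genus $1$ curve is preserved by no nontrivial automorphism, so $k\leq2$. For $k\leq 2$, the only such automorphism has the form $x\mapsto c-x$, and it exchanges the two points if $k=2$. Thus $\sigma$ acts by $-1$ on the left term of \eqref{eq:residue}. The right term is zero if $g=2$. The only other possibility is $g=3$ and $k=2$. Then $\sigma$ exchanges the two nodes and acts by $-1$ on the right term. In either case $\HH^0(\omega_C)^\sigma=0$, a contradiction.

Therefore $\sigma$ exchanges $E_1$ and $E_2$. In particular, $S$ is split. The left term of \eqref{eq:residue} now has a one-dimensional space of invariants, so the right term has none. Orient every edge from the first vertex to the second. If $\sigma$ exchanged two edges $e$ and $e'$, then $e-e'$ would be an invariant cycle. Hence $\sigma$ fixes every node. It follows that $\sigma$ is an isomorphism of $k$-pointed curves $E_1\to E_2$ that identifies the two covers. So $\rho_S(V)$ is the diagonal of some $Y^{(i)}$, and $\dim V=k$.

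Any irreducible component of $\xi_S^{-1}(\Bb_{g,n})$ containing $V$ is again dominant, and so it also has dimension $k$. Thus $V$ is itself a component, of the expected dimension. It appears in $\xi_S^*[\Bb_{g,n}]$ with positive multiplicity \cite[Proposition 7.1]{Fulton}. This proves all assertions but the last.

For the last assertion, let $S$ be split, and let $(E,y_1,\dots,y_k,P)$ be a general point of $Y^{(i)}$, with $P$ connected. Let $s$ be the canonical section of $L=\mathcal O_E(y_1+\dots+y_{g-1})$, and let $u$ be a general section of the base point free bundle $L^2$. The equation
\[
z^2=s^2+tu
\]
defines a family of double covers of $E$, smooth of genus $g$ for small $t\neq0$. The fiber at $t=0$ consists of two copies of $E$ glued at $y_1,\dots,y_{g-1}$. We mark the preimages of $y_g,\dots,y_k$ as prescribed by $S$, and we pull back $P$. The central fiber is then a point of $\xi_S^{-1}(\Bb_{g,n})$ lying over the given point of the diagonal. Hence some dominant $V$ maps onto the diagonal of $Y^{(i)}$, and $c_{S,i}>0$.
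\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}
\subsection{A tautological class in genus $2$}
Take $g=2$ and $n=2k-2$ in Section \ref{sec:bielliptic}. For every subset $S$, the node of $\Theta_S$ is separating and therefore untwisted. Since $A$ is abelian, all ways of gluing two $A$-covers at this node are isomorphic. Hence the coarse space of $Z_S$ is that of a union of components of $Y_{|S|+1}\times Y_{2k-1-|S|}$, compatibly with strata.

When $|S|=k-1$, let $\eta_S$ be the component of $\xi_S^*[\Bb_{2,2k-2}]$ in $\rho_S^*(T\otimes T)$. The product $Y^{(i)}\times Y^{(i)}$ lies in the image of $\rho_S$ exactly when $Y^{(i)}$ parametrizes connected covers. Let $I$ be the set of such $i$. By Proposition \ref{prop:pullback}, $\eta_S=0$ unless $S$ is split, and for split $S$ we have
\begin{equation}\label{eq:eta}
\eta_S=\rho_S^*\sum_{i\in I}a_{S,i}\tau_i,\qquad a_{S,i}>0 .
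\end{equation}

\begin{lem}\label{lem:taut}
The class $\alpha=\sum_{S\ \mathrm{split}}\xi_{S*}\eta_S$ lies in $\RH^{2k+2}(\Mb^A_{2,2k-2})$.
\end{lem}
\begin{proof}
Write $\Bb=\Bb_{2,2k-2}$. Mumford's relation $10\lambda=\delta_0+2\delta_1$ on $\Mb_2$ \cite{Mumford} pulls back to
\[
10\lambda=\delta_0+\sum_{S}\xi_{S*}1,
\]
where $S$ runs over all subsets of the markings and $\delta_0$ is supported on curves with a nonseparating node. Multiplying by $[\Bb]$ gives
\begin{equation}\label{eq:mumford}
\sum_S\xi_{S*}\xi_S^*[\Bb]=(10\lambda-\delta_0)\cdot[\Bb].
\end{equation}

Consider the left side. Each class $\xi_S^*[\Bb]$ has type $(k,k)$. If $|S|\neq k-1$, one of the two factors is $Y_j$ with $j<k$, and all of its cohomology is tautological by Lemma \ref{lem:genusone}. The K\"unneth components on the other factor then have type $(a,a)$, so they are tautological by Lemma \ref{lem:hodge}. If $|S|=k-1$, then $\RH^*(Y_k)\otimes T$ and $T\otimes\RH^*(Y_k)$ have no part of type $(k,k)$. Hence $\xi_S^*[\Bb]-\eta_S$ is tautological. So the left side of \eqref{eq:mumford} differs from $\alpha$ by a tautological class.

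Now consider the right side. Let $B$ be a normal scheme with a proper, surjective and generically finite map to the compact type part of a component of $\Bb$, chosen so that the bielliptic involution $\sigma$ is defined over $B$. The relative Jacobian is an abelian scheme over $B$, and it is isogenous to the product of the images of $1+\sigma$ and $1-\sigma$. These are families of elliptic curves, so the twelfth powers of their Hodge bundles are trivialized by the discriminant. Thus $\lambda$ is torsion on $B$. It follows that the Chow class $(10\lambda-\delta_0)\cdot[\Bb]$ vanishes on the locus of compact type curves. By excision, it is a sum of pushforwards of algebraic classes from strata whose graphs are not trees. By Lemma \ref{lem:hodge}, its cohomology class is tautological.
\end{proof}

\subsection{Gluing pairs of markings}
\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $g\geq2$ and $2g+n=2k+2$. Gluing the first $g-2$ pairs of markings defines a map $\Mb_{2,2k-2}\to\Mb_{g,n}$, whose graph $\Lambda$ has one vertex and $g-2$ loops. Let $D$ be the union of the strata of $\Mb^A_{g,n}$ with graph $\Lambda$ on which these $g-2$ nodes are untwisted and the cover of the genus $2$ curve is connected. We have maps
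\[
\Mb^A_{2,2k-2}\xleftarrow{\ q\ }D\xrightarrow{\ \xi_D\ }\Mb^A_{g,n}.
\]
The map $q$ is finite \'etale, because it forgets the identifications of the fibers of the cover over the glued points. In particular, the preimage of a stratum under $q$ is a union of strata. By Lemma \ref{lem:taut}, the class
\[
\alpha_g=\xi_{D*}q^*\alpha
\]
is tautological.

Let $S\subset\{1,\dots,2k-2\}$ be split. The gluing turns the genus $2$ graph $\Theta_S$ into the genus $g$ graph $\Theta_{S'}$, where $S'$ is the split set formed by the unglued elements of $S$. The orderings of the special points on the two vertices agree. Base change and \eqref{eq:eta} give
\begin{equation}\label{eq:alphag}
\alpha_g=\sum_{S\ \mathrm{split}}\ \sum_{i\in I}a_{S,i}\,\xi_{S'*}\rho_{S'}^*\tau_i .
\end{equation}

We claim that $\alpha_g$ pulls back to zero on every boundary stratum. A stratum of positive codimension in $Z_{S'}$ maps to the boundary of one of the two factors $Y_k$, so $\rho_{S'}^*\tau_i$ vanishes on it. Also, $T\cdot\HH^{a,a}(Y_k)=0$ for $a>0$ because $\dim Y_k=k$. Hence $\rho_{S'}^*\tau_i$ is annihilated by every $\kappa$ and $\psi$ class of positive degree. Now apply \eqref{eq:excess} with $Z'$ a boundary stratum. Each $V$ either has positive codimension in $Z_{S'}$ or carries an excess factor of positive degree. All terms vanish, and the claim follows.

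The class $\alpha_g$ has codimension $k+g-1$ in a space of dimension $2k+g-1$. A tautological generator of complementary codimension is either pushed forward from a boundary stratum or is a monomial in $\kappa$ and $\psi$ classes of degree $k\geq1$ on a component. By the previous paragraph, $\alpha_g$ pairs to zero with both kinds. So $\alpha_g\in\K(\Mb^A_{g,n})$.

Finally, equation \eqref{eq:alphag}, Proposition \ref{prop:pullback} in genus $g$, and equation \eqref{eq:sign} give
\[
\int\alpha_g\cdot[\Bb_{g,n}]=(-1)^k\sum_{S\ \mathrm{split}}\ \sum_{i\in I}a_{S,i}\,c_{S',i}\dim T_i .
\]
The set $I$ is nonempty because $A$ is generated by two elements. All $a_{S,i}$ and $c_{S',i}$ in this sum are positive, and $T_i\neq0$ by Lemma \ref{lem:genusone}. Therefore $\alpha_g\neq0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $A=\zz/\ell$ in case (1) and $A=(\zz/N)^2$ in case (2), and write $w=w(A)$. We first show that $\K(\Mb^A_{g,n})\neq0$ for $g\geq2$ and $2g+n\geq2w$. When $A$ is trivial, this is the main theorem of \cite{Canning}, so assume that $A$ is nontrivial. If $g\leq w$, we apply Proposition \ref{prop:key} to $(g,2w-2g)$ and add markings with Lemma \ref{lem:ascent}(2). If $g>w$, we apply Proposition \ref{prop:key} to $(w,0)$, then Lemma \ref{lem:genus}, and then Lemma \ref{lem:ascent}(2).

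In case (1), $\Mb^A_{g,n}=\Rb^\ell_{g,n}$ is connected, since $\mathrm{Sp}_{2g}(\zz)$ acts transitively on the elements of order $\ell$ in $(\zz/\ell)^{2g}$. Every component of $\Mb^G_{g,n}$ maps onto it, and Lemma \ref{lem:ascent}(1) applies.

In case (2), choose a component $X'$ of $\Mb^A_{g,n}$ with $\K(X')\neq0$. Every surjection from $\HH_1(\Sigma,\zz/N)$ to $A$ lifts to an isomorphism with $(\zz/N)^{2g}$. So some component of $\Mb^G_{g,n}$, for $G=(\zz/N)^{2g}$, maps onto $X'$, and Lemma \ref{lem:ascent}(1) applies to it. The group $\mathrm{Aut}(G)$ acts over $\Mb_{g,n}$ and permutes the components transitively, so the conclusion holds for each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the stated levels we have $w=2$, so Theorem \ref{thm:general} covers all $g\geq2$ and $n\geq0$. For $g=1$, Lemma \ref{lem:hodge} gives $\RH^{2a}(X)\otimes\cc=\HH^{a,a}(X)$. Poincar\'e duality restricts to a perfect pairing on $\bigoplus_a\HH^{a,a}(X)$.
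\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
An abelian group $G$ of exponent $\ell$ has a cyclic quotient of order $\ell$. If $g\geq2$ and some component of $\Mb^G_{g,n}$ has a Gorenstein tautological ring, then Theorem \ref{thm:general} forces $\ell\leq12$ and $2g+n<24$. Since $\Mb^G_{g,n}$ is nonempty, $G$ is generated by $2g$ elements. This leaves finitely many possibilities.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACV} D. Abramovich, A. Corti, and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.
\bibitem{AGV} D. Abramovich, T. Graber, and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.
\bibitem{AGNES} V. Arena, S. Canning, E. Clader, R. Haburcak, A. Q. Li, S. C. Mok, and C. Tamborini, \emph{Holomorphic forms and non-tautological cycles on moduli spaces of curves}, arXiv:2402.03874.
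\bibitem{Canning} S. Canning, \emph{The tautological ring of $\overline{\mathcal M}_{g,n}$ is rarely Gorenstein}, arXiv:2406.10516.
\bibitem{CLS} S. Canning, H. Larson, and J. Schmitt, \emph{The Gorenstein property and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.
\bibitem{CR} B. Carasca and R. Redigolo, \emph{Non-tautological cycles on Prym moduli spaces}, arXiv:2605.21675.
\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.
\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics 228, Springer, 2005.
\bibitem{FP} C. Faber and R. Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, Michigan Math. J. \textbf{48} (2000), 215--252.
\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
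\bibitem{GP} T. Graber and R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.
\bibitem{HainLooijenga} R. Hain and E. Looijenga, \emph{Mapping class groups and moduli spaces of curves}, Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 97--142.
\bibitem{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.
\bibitem{Mumford} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.
\bibitem{Petersengenusone} D. Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. \textbf{163} (2014), 777--793.
\bibitem{Petersen} D. Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. \textbf{152} (2016), 1398--1420.
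\bibitem{PetersenTommasi} D. Petersen and O. Tommasi, \emph{The Gorenstein conjecture fails for the tautological ring of $\overline{\mathcal M}_{2,n}$}, Invent. Math. \textbf{196} (2014), 139--161.
\bibitem{Pixton} A. Pixton, \emph{The tautological ring of $\mathcal M_{25}$ is not Gorenstein}, arXiv:2609.15949.
\bibitem{vanZelm} J. van Zelm, \emph{Nontautological bielliptic cycles}, Pacific J. Math. \textbf{294} (2018), 495--504.
\bibitem{Zucker} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.
\end{thebibliography}
\end{document}
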